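\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand\labelenumi{{\rm(\roman{enumi})}}

\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cU{\mathcal U}
\newcommand\cX{\mathcal X}
\newcommand\RR{\mathbb R}
\newcommand\NN{\mathbb N}
\newcommand\fra{\mathfrak a}
\newcommand\frb{\mathfrak b}
\newcommand\frf{\mathfrak f}
\newcommand\frt{\mathfrak t}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\rd{\,\mathrm d}
\newcommand\sess{\sigma_{\rm ess}}
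\newcommand\loc{{\rm loc}}
\DeclareMathOperator\dom{dom}
\DeclareMathOperator\ran{ran}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\Real{Re}
\DeclareMathOperator\Imag{Im}

\begin{document}

\title[A spectral theorem for operator functions]{A spectral theorem for \\ unbounded self-adjoint operator functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a spectral theorem for decreasing self-adjoint operator functions on an arbitrary open interval. The values need not be semi-bounded, the spectrum is arbitrary, and neither analyticity nor any behaviour at the endpoints is assumed. Such a function has a self-adjoint operator root, and we determine, up to absolute constants, norms in which its spectral subspaces are orthogonal. If the spectrum is discrete and two derivatives obey scale-invariant bounds, the eigenvectors form a Riesz basis of the form domain; this fails for every other space of the Hilbert scale. We also obtain a spectral decomposition under the Virozub--Matsaev condition.
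\end{abstract}

\maketitle

\section{Introduction}

Damped vibrations, waves in dispersive media and Schr\"odinger equations with energy-dependent potentials all lead to equations $T(\la)x=0$, where $T$ is a function on an interval $\Delta\subset\RR$ whose values are self-adjoint operators in a Hilbert space $\cH$. A non-zero solution $x$ is an \emph{eigenvector} of $T$ with \emph{eigenvalue} $\la$, and one sets
\begin{align*}
  \sigma(T)&:=\{\la\in\Delta:0\in\sigma(T(\la))\},\qquad \rho(T):=\Delta\setminus\sigma(T),\\
  \sess(T)&:=\{\la\in\Delta:0\in\sess(T(\la))\}.
\end{align*}
The basic question is how much of the theory of a self-adjoint operator, which is the case $T(\la)=A-\la$, remains true if the functions $\la\mapsto\langle T(\la)x,x\rangle$ are non-linear but still decrease at their zeros.

For eigenvalues the answer is given by variational principles. They go back to R.\,J.~Duffin \cite{Du}, were extended to unbounded operators in \cite{EL}, and were proved in gaps of the essential spectrum by M.~Langer and M.~Strauss \cite{LS}. Expansions in eigenvectors are harder, since the eigenvectors are not orthogonal. The classical result, which followed work on polynomials such as \cite{Tu}, is due to A.~Virozub and V.~Matsaev \cite{VM}; see also \cite{Ma}. Let $T$ be analytic on $[\alpha,\beta]$ with bounded values, let $T(\alpha)\gg0\gg T(\beta)$, and suppose that, for some $\eps,\delta>0$,
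\begin{equation}\label{VM0}
  |\langle T(\la)x,x\rangle|\le\eps\|x\|^2\quad\Longrightarrow\quad
  \langle T'(\la)x,x\rangle\le-\delta\|x\|^2 .
\end{equation}
Then $T$ has an operator root which is similar to a self-adjoint operator. A.~Markus and V.~Matsaev \cite{MM91,MM93} replaced analyticity by a smoothness condition on $T''$. For bounded analytic functions, H.~Langer, A.~Markus and V.~Matsaev \cite{LMM06,LMM09} dropped the definiteness at the endpoints and constructed a local spectral function and a decomposition of $\cH$. This decomposition was carried over to semi-bounded operators in \cite[Theorem~4.1]{LS}, provided that $[\alpha,\beta]$ contains only finitely many eigenvalues and no other spectrum.

All these expansion results concern a compact interval, whereas the spectrum of a differential problem is usually unbounded. To our knowledge, results for the whole spectrum have required additional structure, such as asymptotic formulae for eigenfunctions, polynomial dependence on $\la$ (see \cite{Ma,Sh}), or a representation of $T$ as a Schur complement (see \cite{AL,ELT,Mot}). For general energy-dependent potentials the loss of the completeness relation is discussed in \cite{FLM}.

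Our main result, Theorem~\ref{th:main}, is a global spectral theorem which needs no such structure. Let $T(\la)=A-F(\la)$ on an open interval, where $A$ is any self-adjoint operator and $F'(\la)$ is bounded, uniformly positive for each $\la$, and locally Lipschitz. We show that $T$ has a self-adjoint root $Z$ with the same spectrum, essential spectrum and eigenvectors, and we identify the space in which $Z$ acts. For eigenvectors $u_j$ belonging to distinct eigenvalues $\la_j$ the latter statement reads
\begin{equation}\label{intro}
  \sum_j\ell(\la_j)\langle F'(\la_j)u_j,u_j\rangle\;\asymp\;
  \inf_{\int v=\sum u_j}\int_\Delta\Bigl(\ell^2\bigl\|(F')^{1/2}v\bigr\|^2+\bigl\|(F')^{-1/2}Tv\bigr\|^2\Bigr)\rd\la .
\end{equation}
Here $\ell(\la)$ is any slowly varying length over which $F'$ changes by at most a fixed factor, and the constants are absolute. The theorem also contains a necessary and sufficient condition for completeness.

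The right-hand side of \eqref{intro} can be evaluated without knowing the spectrum, and this gives our second main result, Theorems~\ref{th:scale} and \ref{th:energy}. For instance, if $F'(\la)\asymp I$ and $\|F''(\la)\|\le K/(1+|\la|)$ on $\RR$, then $T$ has a spectral measure in the form domain $\dom|A|^{1/2}$. If $A$ has compact resolvent, the eigenvectors therefore form a Riesz basis of this space. The exponent $1/2$ cannot be replaced by any other (Proposition~\ref{pr:sharp}). In particular, the literal extension of the Virozub--Matsaev theorem, with similarity in $\cH$, is false. It is true for bounded energy-dependent potentials with two bounded derivatives.

The proof uses no factorisation theory. We regard the resolution of the identity as a solution of the singular differential equation $T(\la)y'(\la)=0$. Since $T'<0$, this is a symmetric positive system in the sense of K.\,O.~Friedrichs \cite{Fr}, and Lemmas~\ref{le:fried} and \ref{le:energy} adapt his method. The inner product comes from a differential inequality (Lemma~\ref{le:harnack}), which was suggested by E.~Mourre's method \cite{Mo}. The infimum in \eqref{intro} is modelled on the $J$-method of interpolation; see \cite{BL}.

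The paper is organised as follows. Section~\ref{sec:main} contains the spectral theorem. In Section~\ref{sec:bases} we deduce the results on Riesz bases and apply them to Schr\"odinger, Dirac and elliptic problems. In Section~\ref{sec:VM} we show that smooth semi-bounded functions satisfying \eqref{VM0} are covered as well, and we prove the decomposition of \cite{LMM06,LS} for unbounded operators and arbitrary spectrum.

Hilbert spaces are complex. We write $B[x]:=\langle Bx,x\rangle$, and $B\gg0$ means that $B$ is uniformly positive. The spectral subspace of a self-adjoint operator $B$ for a Borel set $J$ is $\cL_J(B)$. The letter $C$ denotes constants that may change from line to line, and $a\asymp b$ means $C^{-1}b\le a\le Cb$.

\section{A general spectral theorem}\label{sec:main}

Let $A$ be a self-adjoint operator in $\cH$. For $\theta\in[-1,1]$ let $\cH_\theta$ be the space of the associated Hilbert scale, with norm $\|(1+|A|)^\theta x\|$. Thus $\cH_1=\dom A$, the form domain is $\cH_{1/2}$, and $A$ extends to a bounded operator from $\cH$ to $\cH_{-1}$.

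\medskip\noindent
\textbf{Assumptions (B1), (B2).} Let $\Delta\subset\RR$ be an open interval.
\begin{itemize}
\item[\textbf{(B1)}] $T(\la)=A-F(\la)$ for $\la\in\Delta$, with bounded self-adjoint operators $F(\la)$.
\item[\textbf{(B2)}] $F$ is differentiable in norm, $G:=F'$ is locally Lipschitz, and
$m(\la):=\min\sigma(G(\la))>0$ for every $\la\in\Delta$.
\end{itemize}

\begin{definition}\label{def}
\leavevmode
\begin{enumerate}
\item Let $I=[\alpha,\beta]\subset\Delta$, $\alpha\le\beta$. The \emph{spectral subspace} $\cE(I)$ consists of those $x\in\cH$ for which there is a $y\in L^2_\loc(\Delta;\cH)$ with $y(\la)=x$ for $\la<\alpha$, $y(\la)=0$ for $\la>\beta$ and
\begin{equation}\label{inteq}
  T(\la)y(\la)=\int_{\mu>\la}G(\mu)y(\mu)\rd\mu\qquad\text{for a.e. }\la\in\Delta.
\end{equation}
The union of all $\cE(I)$ is denoted by $\cE$.
\item A \emph{scale function} is a function $\ell:\Delta\to(0,\infty)$ with Lipschitz constant at most $1$ such that $\ell(\la)\le\dist(\la,\RR\setminus\Delta)$ and
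\begin{equation}\label{scale}
  G(\la)\le\exp\Bigl|\int_\mu^\la\frac{\mathrm d\nu}{\ell(\nu)}\Bigr|\;G(\mu),\qquad\la,\mu\in\Delta.
\end{equation}
\item A compactly supported $v\in L^2(\Delta;\cH_1)$ is \emph{admissible} for $x\in\cH_1$ if $\int v\rd\la=x$. For a continuous function $\ell\ge0$ we define a semi-norm on $\cH_1$ by
\begin{equation}\label{defq}
  q_\ell(x)^2:=\inf\Bigl\{\int_\Delta\bigl(\ell^2G[v]+G^{-1}[Tv]\bigr)\rd\la:\ v\text{ admissible for }x\Bigr\}.
\end{equation}
\end{enumerate}
\end{definition}

For $\la<\alpha$, equation \eqref{inteq} says that $x\in\cH_1$ and
\begin{equation}\label{leftend}
  T(\alpha)x=\int_\alpha^\beta G(\mu)y(\mu)\rd\mu .
\end{equation}
Hence $\cE(I)$ depends only on the restriction of $T$ to $I$, and $\cE(\{\la\})=\ker T(\la)$. If $G$ is differentiable, \eqref{scale} means that $\pm\ell G'\le G$.

\begin{theorem}\label{th:main}
Let $T$ satisfy {\rm(B1), (B2)}. There exist a Hilbert space $\cK$, which contains $\cE$ as a dense subspace, and a self-adjoint operator $Z=\int_\Delta\la\rd E(\la)$ in $\cK$ such that the following statements hold for every scale function $\ell$, with an absolute constant $C$.
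\begin{enumerate}
\item For $I=[\alpha,\beta]\subset\Delta$ we have $\ran E(I)=\cE(I)$, and the norms of $\cK$ and $\cH_1$ are equivalent on this space. For $x\in\cE(I)$ the solution of \eqref{inteq} is unique, namely $y(\la)=E((\la,\infty))x$, and
\begin{gather}
  Ax=\int_IF(\la)\rd E(\la)x,\qquad T(\alpha)[x]=\int_\alpha^\beta G[y]\rd\la,\label{root}\\
  \|x\|_\cK^2=\lim\sum\nolimits_jG(\la_j)\bigl[E(I_j)x\bigr].\label{riemann}
\end{gather}
The first integral is defined by integration by parts. The limit is over partitions of $I$ into intervals $I_j\ni\la_j$ with mesh tending to $0$.
\item $\sigma(Z)\cap\Delta=\sigma(T)$, $\sess(Z)\cap\Delta=\sess(T)$ and $\ker(Z-\la)=\ker T(\la)$ for $\la\in\Delta$.
\item For all $x\in\cE$,
\[
  C^{-1}q_\ell(x)\le\bigl\|\ell(Z)^{1/2}x\bigr\|_\cK\le Cq_\ell(x).
\]
\item For all $x\in\cH_1$,
\[
  q_0(x)\le\inf_{e\in\cE}q_\ell(x-e)\le Cq_0(x).
\]
The space $\cE$ is $q_\ell$-dense in $\cH_1$ if and only if there is no $z\in L^2_\loc(\Delta;\cH)$ with $\int_\Delta G[z]\rd\la<\infty$ such that $T(\la)z(\la)$ is a.e.\ equal to a fixed non-zero element of $\cH_{-1}$.
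\item Suppose that
\begin{equation}\label{div}
  \text{$m$ is not integrable near either endpoint of $\Delta$.}
\end{equation}
Then every $x\in\cH_1$ is the limit in $\cH$ of a $q_\ell$-bounded sequence from $\cE$. In particular, $\cE$ is dense in $\cH$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{re:main}
\leavevmode
\begin{enumerate}
\item Scale functions always exist. By (B2) there is a continuous $h>0$ on $\Delta$ such that \eqref{scale} holds with $h$ in place of $\ell$. Extend $h$ by $0$ and take $\ell(\la)=\inf_{\mu\in\RR}(|\la-\mu|+h(\mu))$.
\item If $T(\la)=A-\la B$ on $\RR$ with a bounded $B\gg0$, then $\cK$ is $\cH$ with the inner product $\langle B\cdot,\cdot\rangle$, and $Z=B^{-1}A$. To see this, change the inner product so that $B=I$. For $x\in\cL_{[\alpha,\beta]}(A)$ the function $y(\la)=\mathbf 1_{(\la,\infty)}(A)x$ solves \eqref{inteq}. Conversely, $A=Z$ on $\cE([c-r,c+r])$ by \eqref{root}, so that $\|(A-c)^nx\|=O(r^n)$ there, which implies $x\in\cL_{[c-r,c+r]}(A)$. The norm is given by \eqref{riemann}.
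\item The integrand in \eqref{defq} equals $G^{-1}[(T+i\ell G)v]$. By duality,
\[
  \sup_{q_\ell(x)\le1}|\langle x,f\rangle|^2=\int_\Delta\Imag\bigl\langle(T+i\ell T')^{-1}f,f\bigr\rangle\frac{\mathrm d\la}{\ell},\qquad f\in\cH.
\]
So (iii) can be viewed as a version of Stone's formula at distance $\ell$ from the real axis.
\end{enumerate}
\end{remark}

We prepare the proof by a change of variable. Fix a scale function $\ell$. A primitive $s(\la)$ of $1/\ell$ maps $\Delta$ onto $\RR$; let $\la(s)$ be its inverse. If $T$ is replaced by $s\mapsto T(\la(s))$, then $G$ and $m$ are replaced by $\ell G$ and $\ell m$. Assumptions (B1), (B2), equation \eqref{inteq}, condition \eqref{div} and integrals of the form $\int G[y]$ are preserved. Replacing $v$ by $\ell v$ we see that $q_0$ is unchanged and that $q_\ell$ becomes $q_1$. Since $\log\ell(\la(s))$ has Lipschitz constant at most $1$, we may assume in Lemmas~\ref{le:fried}--\ref{le:correct} that
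\begin{equation}\label{normal}
  \Delta=\RR\qquad\text{and}\qquad G(s)\le e^{2|s-r|}G(r),\quad r,s\in\RR.
\end{equation}
Set $|x|_s:=G(s)[x]^{1/2}$. With $h=|s-r|$ we have
\begin{align}
  \bigl|\bigl\langle(T(s)-T(r))x,x'\bigr\rangle\bigr|&\le he^h\,|x|_r|x'|_s,\label{estT}\\
  \bigl|\bigl\langle(G(s)-G(r))x,x'\bigr\rangle\bigr|&\le2\sinh h\;|x|_r|x'|_s.\label{estG}
\end{align}
The first estimate follows by integrating $|x|_t|x'|_t\le e^h|x|_r|x'|_s$ over $t$ between $r$ and $s$. For the second, note that $B=G(r)^{-1}G(s)$ is self-adjoint with respect to $|\cdot|_r$ with spectrum in $[e^{-2h},e^{2h}]$, that $B-I=B^{1/2}(B^{1/2}-B^{-1/2})$, and that $|B^{1/2}x'|_r=|x'|_s$.

Let $L^2_G$ and $L^2_*$ be the spaces of $\cH$-valued functions with the norms
\[
  \|y\|_G^2=\int_\RR G[y]\rd s,\qquad\|f\|_*^2=\int_\RR G^{-1}[f]\rd s .
\]
They are dual to each other with respect to $\int\langle f,y\rangle\rd s$. By \eqref{normal} and Young's inequality, convolution with a scalar function $k$ has norm at most $\int|k(h)|e^{|h|}\rd h$ in both spaces. We fix $\varrho\in C_c^\infty(-1,1)$ with $\varrho\ge0$, $\int\varrho=1$, and set $\varrho_\eps(h)=\eps^{-1}\varrho(h/\eps)$.

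Distributions of the form $v+w'$ with $v,w\in L^2_\loc(\RR;\cH)$ can be multiplied by locally Lipschitz scalar functions, by $F$ and by $T$, using the Leibniz rule. In particular, $Tw'=(Tw)'+Gw$, which is an $\cH_{-1}$-valued distribution. Let $H_c^{-1}$ be the space of compactly supported distributions of this form. For $u\in H^{-1}_c$ let $\int u$ be its value on the constant function $1$. There is a unique $y\in L^2_\loc(\RR;\cH)$ which vanishes near $+\infty$ and satisfies $y'=-u$, and it equals $\int u$ to the left of $\supp u$. Equation \eqref{inteq} is equivalent to $Tu=0$. Hence
\[
  \cE(I)=\Bigl\{\int u:u\in\cU(I)\Bigr\},\qquad\cU(I):=\{u\in H^{-1}_c:Tu=0,\ \supp u\subset I\}.
\]
We shall repeatedly use the following observation. If $u\in H_c^{-1}$ and $Tu\in L^2(\RR;\cH)$, then $Au=Tu+Fu\in H^{-1}_c$, and so $u\in H^{-1}(\RR;\cH_1)$.

\begin{lemma}\label{le:fried}
Let $y,z\in L^2_\loc(\RR;\cH_1)$ with $Ty',Tz'\in L^2_\loc(\RR;\cH)$. Then $T(\varrho_\eps*y')\to Ty'$ in $L^2_\loc(\RR;\cH)$ as $\eps\to0$, and, in the sense of distributions,
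\begin{equation}\label{product}
  \langle Ty,z\rangle'=\langle Ty',z\rangle+\langle y,Tz'\rangle-\langle Gy,z\rangle .
\end{equation}
\end{lemma}

\begin{proof}
The value of $T(\varrho_\eps*y')-\varrho_\eps*(Ty')$ at $s$ is
\[
  \int\varrho_\eps'(s-r)\bigl(T(s)-T(r)\bigr)y(r)\rd r-\bigl(\varrho_\eps*(Gy)\bigr)(s).
\]
We have $T(s)-T(r)=-(s-r)G(r)+O((s-r)^2)$ locally uniformly in norm, and $-h\varrho_\eps'(h)$ is an approximate identity. So both terms tend to $Gy$ in $L^2_\loc(\RR;\cH)$, which proves the first claim. Formula \eqref{product} holds for $\varrho_\eps*y$ and $\varrho_\eps*z$, and we can now pass to the limit.
\end{proof}

\begin{lemma}\label{le:energy}
\leavevmode
\begin{enumerate}
\item If $w\in L^2(\RR;\cH_1)$ has compact support and $Tw'\in L^2_*$, then $\|w\|_G\le2\|Tw'\|_*$.
\item For every $f\in L^2_*$ there is a $w\in L^2_G$ with $Tw'=f$ and $\|w\|_G\le2\|f\|_*$.
\end{enumerate}
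\end{lemma}

\begin{proof}
For $w$ as in (i), integration of \eqref{product} gives
\[
  \|w\|_G^2=2\Real\int\langle Tw',w\rangle\rd s=-2\Real\int\langle(Tw)',w\rangle\rd s .
\]
The first equality proves (i). The second yields $\|\psi\|_G\le2\|(T\psi)'\|_*$ for $\psi\in C_c^1(\RR;\cH_1)$. Hence $(T\psi)'\mapsto-\int\langle\psi,f\rangle$ is a well-defined functional of norm at most $2\|f\|_*$ on a subspace of $L^2_*$. It is represented by some $w\in L^2_G$ of the same norm, and the relation $\int\langle(T\psi)',w\rangle=-\int\langle\psi,f\rangle$ means that $Tw'=f$.
\end{proof}

For $a\ge2$ let $R_a=(a-\frac{\mathrm d}{\mathrm ds})^{-1}$ be the convolution with $e^{ah}\mathbf 1_{(-\infty,0)}(h)$. Its norm in $L_G^2$ is at most $1/(a-1)$. Since $R_aw'=aR_aw-w$, we obtain
\begin{equation}\label{Ra}
  \|R_a(v+w')\|_G\le\|v\|_G+3\|w\|_G
\end{equation}
for all $v,w\in L^2_G$ that vanish near $+\infty$.

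\begin{lemma}\label{le:compare}
Let $u\in H^{-1}_c$ with $Tu\in L^2_*$, and set $x=\int u$. With absolute constants we have
\[
  q_1(x)\le C\bigl(\|R_2u\|_G+\|Tu\|_*\bigr),
\]
and, if $Tu=0$, also $\|R_2u\|_G\le Cq_1(x)$.
\end{lemma}

\begin{proof}
Let $z=R_2u$, so that $u=2z-z'$. The function $v=\varrho*u=(2\varrho-\varrho')*z$ is admissible for $x$, and $\|v\|_G\le C\|z\|_G$. Moreover,
\[
  \bigl(Tv-\varrho*(Tu)\bigr)(s)=\int(2\varrho-\varrho')(s-r)\bigl(T(s)-T(r)\bigr)z(r)\rd r+\bigl(\varrho*(Gz)\bigr)(s).
\]
By \eqref{estT} and Young's inequality, $\|Tv\|_*\le C(\|Tu\|_*+\|z\|_G)$. This proves the first inequality.

Now let $Tu=0$ and let $v$ be any admissible function for $x$. Since $\int(u-v)=0$, we have $u=v+w'$ with a compactly supported $w\in L^2(\RR;\cH_1)$, and $Tw'=-Tv$. From \eqref{Ra} and Lemma~\ref{le:energy}\,(i) we get $\|R_2u\|_G\le\|v\|_G+6\|Tv\|_*$.
\end{proof}

The next lemma provides the inner product. For $u\in H_c^{-1}$ set
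\[
  N_a(u):=2a\|R_au\|_G^2,\qquad a\ge2.
\]

\begin{lemma}\label{le:harnack}
If $u\in H_c^{-1}$ and $Tu=0$, then $N(u):=\lim_{a\to\infty}N_a(u)$ exists, and
\begin{equation}\label{harnack}
  \Bigl(\frac{a-1}{a+1}\Bigr)^2N_a(u)\le N(u)\le\Bigl(\frac{a+1}{a-1}\Bigr)^2N_a(u),\qquad a\ge2.
\end{equation}
\end{lemma}

\begin{proof}
Let $z=R_au$, and let $\tilde z$ be the convolution of $u$ with $e^{-ah}\mathbf 1_{(0,\infty)}(h)$. Both functions lie in $L^2_\loc(\RR;\cH_1)$. From $z'=az-u$ and $\tilde z'=u-a\tilde z$ we get $Tz'=aTz$ and $T\tilde z'=-aT\tilde z$. Hence $\langle Tz,\tilde z\rangle'=-\langle Gz,\tilde z\rangle$ by \eqref{product}. As $z$ vanishes near $+\infty$ and $\tilde z$ near $-\infty$, it follows that $\int\langle Gz,\tilde z\rangle\rd s=0$.

Since $u=2az-(az+z')$, we have $\tilde z(s)=2a\int_{-\infty}^se^{-a(s-r)}z(r)\rd r-z(s)$. So the orthogonality relation reads
\[
  \|z\|_G^2=2a\iint_{r<s}e^{-a(s-r)}\langle G(s)z(s),z(r)\rangle\rd r\rd s .
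\]
By the resolvent identity, $\frac{\mathrm d}{\mathrm da}R_au=-R_az$ in $L^2_G$. Therefore
\begin{align*}
  \frac{\mathrm d}{\mathrm da}N_a(u)&=2\|z\|_G^2-4a\Real\int\langle GR_az,z\rangle\rd r\\
  &=4a\Real\iint_{r<s}e^{-a(s-r)}\bigl\langle\bigl(G(s)-G(r)\bigr)z(s),z(r)\bigr\rangle\rd r\rd s .
\end{align*}
Now \eqref{estG} and Young's inequality give
\[
  \Bigl|\frac{\mathrm d}{\mathrm da}N_a(u)\Bigr|\le8a\|z\|_G^2\int_0^\infty e^{-ah}\sinh h\rd h=\frac{4}{a^2-1}N_a(u),
\]
and the assertion follows by integration.
\end{proof}

\begin{lemma}\label{le:sa}
Let $I$ be a compact interval. Then $\cU(I)$ is a Hilbert space with norm $N^{1/2}$, and $u\mapsto\int u$ is an isomorphism onto $\cE(I)$ with the norm of $\cH_1$. Multiplication by $s$ is a bounded self-adjoint operator $S$ in $\cU(I)$ with $\sigma(S)\subset I$. Its spectral measure $P$ satisfies $\ran P(J)=\cU(J)$ for compact intervals $J\subset I$. If $u=-y'\in\cU(I)$ and $y$ vanishes near $+\infty$, then $y(s)=\int P((s,\infty))u$ for a.e.\ $s$.
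\end{lemma}

\begin{proof}
As a limit of quadratic forms, $N$ is a quadratic form. For distributions supported in $I$, the norm $\|R_2u\|_G$ is equivalent to the norm of $H^{-1}(\RR;\cH)$; this follows from \eqref{Ra} and $u=2R_2u-(R_2u)'$ after multiplication by a fixed cut-off function. Since $\cU(I)$ is closed in $H^{-1}(\RR;\cH)$, it is complete by \eqref{harnack}. The map $u\mapsto x=\int u$ is bounded into $\cH_1$ because $Ax=\int Fu$. It is bounded below by Lemma~\ref{le:compare}, since the admissible function $\varrho x$ shows that $q_1$ is continuous on $\cH_1$.

Multiplication by $\phi\in C^1(\RR)$ maps $\cU(I)$ to itself, with norm controlled by the $C^1$-norm of $\phi$ on a neighbourhood of $I$. So $S$ is bounded and $\sigma(S)\subset I$. With $z=R_au$ we have $R_a(su)=sz+R_az$, and hence
\[
  \Bigl|\Imag\,2a\int\bigl\langle GR_a(su),R_au\bigr\rangle\rd s\Bigr|\le2a\|R_az\|_G\|z\|_G\le\frac{N_a(u)}{a-1}\to0
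\]
as $a\to\infty$. Thus $S$ is self-adjoint.

By polynomial approximation, $\phi(S)u=\phi u$ for $\phi\in C^1(\RR)$. So $u\in\ran P(J)$ if and only if $\phi u=0$ for all $\phi\in C_c^\infty(\RR\setminus J)$, that is, $\supp u\subset J$. Finally, for $\phi\in C_c^\infty(\RR)$ we have $\int\phi u=\int\phi'y\rd s$ and $\phi(S)u=\int\phi'(s)P((s,\infty))u\rd s$. Hence $y(s)-\int P((s,\infty))u$ is a.e.\ constant, and it vanishes for large $s$.
\end{proof}

From now on we identify $u\in\cU(I)$ with $x=\int u$ and write $N(x)$ for $N(u)$. Constants $C_I$ may depend on $I$ and $T$.

\begin{lemma}\label{le:local}
Let $J\subset I$ be compact intervals, where $J$ has length at most $\eps\le1/4$. For $s_0\in J$ and $x\in\cE(J)$ with $N(x)=1$ we have
\[
  \|T(s_0)x\|\le C_I\eps,\qquad\bigl||x|_{s_0}-1\bigr|\le C_I\eps^{1/4}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{le:sa}, $\|x\|\le C_I$ and $\|y(s)\|\le C_I$. We may therefore assume that $s_0=\min J$, and the first inequality follows from \eqref{leftend}. Next, $u=\delta_{s_0}x-(\mathbf 1_Jy)'$ with $\|\mathbf 1_Jy\|_G\le C_I\eps^{1/2}$, so that, by \eqref{Ra},
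\[
  \bigl|N_a(u)^{1/2}-N_a(\delta_{s_0}x)^{1/2}\bigr|\le C_I(a\eps)^{1/2}.
\]
By \eqref{normal} the number $N_a(\delta_{s_0}x)=2a\int_{-\infty}^{s_0}e^{2a(s-s_0)}|x|_s^2\rd s$ lies between $\frac a{a+1}|x|_{s_0}^2$ and $\frac a{a-1}|x|_{s_0}^2$. Now take $a=\eps^{-1/2}$ and use \eqref{harnack}.
\end{proof}

\begin{lemma}\label{le:correct}
Let $v$ be admissible for $x\in\cH_1$. There is a $w$ with $\|w\|_G\le2\|Tv\|_*$ which has the following property. If $\chi$ is a Lipschitz function, supported in a compact interval $J$ and equal to $1$ near $\supp v$, then
\[
  e_\chi:=x-\int\chi'w\rd s\in\cE(J).
\]
If $|\chi|\le1$ and $|\chi'|\le1$, then $q_1(x-e_\chi)\le C\|Tv\|_*$ with an absolute constant.
\end{lemma}

\begin{proof}
Choose $w$ with $Tw'=-Tv$ by Lemma~\ref{le:energy}\,(ii). Then $T(\chi w')=-Tv$. Hence $v+\chi w'\in\cU(J)$, and its integral is $e_\chi$. For the last assertion apply Lemma~\ref{le:compare} to $u=\chi w'=(\chi w)'-\chi'w$, noting that $\|R_2u\|_G\le4\|w\|_G$ by \eqref{Ra}.
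\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(i) Fix a scale function and make the change of variable described above. On each space $\cE(I)$ set $Z=\la(S)$, and let $E$ be its spectral measure. By Lemma~\ref{le:sa} the solution of \eqref{inteq} is unique and equals $E((\la,\infty))x$ a.e. By right continuity, $E$ therefore depends neither on $I$ nor on $\ell$. Define
\begin{equation}\label{defK}
  \|x\|_\cK^2:=N\bigl(\ell(Z)^{-1/2}x\bigr),\qquad x\in\cE.
\end{equation}
For a partition of $I$, the vectors $x_j=E(I_j)x$ are orthogonal for this norm. In the original variable Lemma~\ref{le:local} gives $N(x_j)=(1+o(1))\ell(\la_j)G(\la_j)[x_j]$, uniformly as the mesh tends to $0$. This proves \eqref{riemann} and shows that the norm is independent of $\ell$.

Let $\cK$ be the completion of $\cE$. Each $\cE(I)$ is closed in $\cK$, and for $J\subset I$ the operator $E(J)$ is the orthogonal projection of $\cE(I)$ onto $\cE(J)$. So $E$ extends to a spectral measure in $\cK$, concentrated on $\Delta$, with $\ran E(J)=\cE(J)$. The first formula in \eqref{root} means $Ax=F(\alpha)x+\int_\alpha^\beta Gy\rd\la$, which is \eqref{leftend}. The second follows from $\langle Ty,y\rangle'=-G[y]$, a special case of \eqref{product}.

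In the remaining parts we work in the variable $s$.

(ii) The kernels coincide because $\cE(\{s_0\})=\ker T(s_0)$. By Weyl's criterion it remains to show, for $s_0\in\RR$ and $n\in\NN$, that the following are equivalent:
\begin{itemize}
\item[(a)] $\dim\cE(J)\ge n$ for every compact interval $J$ with $s_0$ in its interior;
\item[(b)] for every $\eps>0$ there is an $n$-dimensional subspace $\mathcal V_\eps\subset\cH_1$ on which $\|T(s_0)x\|\le\eps\|x\|$.
\end{itemize}
Lemma~\ref{le:local} shows that (a) implies (b). Assume (b), and fix a Lipschitz function $\chi$ which is supported in $J$ and equal to $1$ near $s_0$. For $x\in\mathcal V_\eps$ the function $v=\varrho_\eps(\cdot-s_0)x$ is admissible, and $\|Tv\|_*^2\le C_J\eps\|x\|^2$ for small $\eps$. Lemma~\ref{le:correct} gives $\|x-e_\chi\|\le C_J\eps^{1/2}\|x\|$. So for small $\eps$ no non-zero vector of $\mathcal V_\eps$ is orthogonal to $\cE(J)$ in $\cH$, and (a) follows.

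(iii) By \eqref{defK}, $\|\ell(Z)^{1/2}x\|_\cK^2=N(x)$. Now combine \eqref{harnack} for $a=2$ with Lemma~\ref{le:compare}. For later use we note that \eqref{harnack} and \eqref{Ra}, applied to $u=-y'$, also give
\begin{equation}\label{hardy}
  \bigl\|\ell(Z)^{1/2}x\bigr\|_\cK^2\le324\int_\Delta G[y]\rd\la,\qquad x\in\cE.
\end{equation}

(iv) If $e=\int u\in\cE$, then $\varrho_\eps*u$ is admissible for $e$, and $\|T(\varrho_\eps*u)\|_*\to0$ by Lemma~\ref{le:fried}. So $q_0(e)=0$ and $q_0(x)=q_0(x-e)\le q_1(x-e)$. The other inequality follows from Lemma~\ref{le:correct}. Thus $\cE$ is dense if and only if $q_0\equiv0$.

If $z\in L^2_G$ and $Tz=f\ne0$ is constant, then $|\langle x,f\rangle|=|\int\langle Tv,z\rangle|\le\|Tv\|_*\|z\|_G$ for all $v$ admissible for $x$, and so $q_0\not\equiv0$. Conversely, let $q_0(x)>0$ and let $v_0$ be admissible for $x$. Then $Tv_0$ has positive distance in $L^2_*$ from $\{Tv:v\text{ admissible for }0\}$. Hence some $z\in L^2_G$ annihilates this space but not $Tv_0$, which means that $Tz$ is a non-zero constant.

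(v) By \eqref{normal}, $\log m$ is Lipschitz. So \eqref{div} implies that $\min\{m,1\}$ is not integrable near $\pm\infty$ either. Hence there are compactly supported Lipschitz functions $\chi_n$ with values in $[0,1]$ such that $\chi_n=1$ on $[-n,n]$, $|\chi_n'|\le\min\{m,1\}$ and $\int|\chi_n'|=2$. Fix an admissible $v$ for $x$. By Lemma~\ref{le:correct} the vectors $e_{\chi_n}$, for large $n$, form a $q_1$-bounded sequence in $\cE$, and
\[
  \|x-e_{\chi_n}\|^2\le\int\frac{|\chi_n'|^2}{m}\rd s\int_{|s|>n}G[w]\rd s\le2\int_{|s|>n}G[w]\rd s\to0.\qedhere
\]
\end{proof}

\section{Riesz bases of eigenvectors}\label{sec:bases}

We now identify the norm $q_\ell$ for two classes of functions. Let $\cX$ be a Hilbert space with continuous dense embeddings $\cH_1\subset\cX\subset\cH$. We call $T$ \emph{diagonalisable in $\cX$} if $\cE$ is dense in $\cX$ and $E$ extends from $\cE$ to a spectral measure in $\cX$ which is orthogonal for an equivalent inner product. The root $Z$ then acts in $\cX$ and is similar to a self-adjoint operator. If, in addition, $\sigma(T)$ is countable, for example if $A$ has compact resolvent, then $\cX$ has a Riesz basis of eigenvectors of $T$.

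In the first theorem $A$ is an arbitrary self-adjoint operator, and $\|V''(\la)\|$ stands for $\limsup_{\mu\to\la}\|V'(\mu)-V'(\la)\|/|\mu-\la|$.

\begin{theorem}\label{th:scale}
Let $T(\la)=A+V(\la)-\la$ satisfy {\rm(B1), (B2)} on $\RR$. Let $0\le\theta\le\frac12$ and $K\ge1$, and assume that, for all $\la\in\RR$,
\[
  K^{-1}\le I-V'(\la)\le K,\qquad\|V(\la)\|\le K(1+|\la|)^{2\theta},\qquad\|V''(\la)\|\le\frac{K}{(1+|\la|)^{2\theta}}\,.
\]
Then $T$ is diagonalisable in $\cH_\theta$, and
\[
  \bigl\|(1+|A|)^\theta x\bigr\|\asymp\bigl\|(1+|Z|)^\theta x\bigr\|_\cK,\qquad x\in\cE,
\]
with constants that depend only on $K$.
\end{theorem}

For $\theta=\frac12$ the bound on $V$ follows, with a larger $K$, from the bound on $V'$. In this case the non-linear part of $T$ may be as large as the linear part.

The second theorem allows unbounded coefficients which grow at different rates, and its assumptions involve only scalar functions.

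\begin{theorem}\label{th:energy}
Let $\cD$ be a Hilbert space with inner product $\fra$, and let $\frf(\la)$, $\la>0$, be bounded symmetric forms on $\cD$. Let $p>0$ and $K\ge1$. Assume that, for every $x\ne0$, the function $\varphi(\la)=\frf(\la)[x]$ is twice continuously differentiable and
\begin{equation}\label{growth}
  0<p\,\varphi(\la)\le\la\varphi'(\la),\qquad\la|\varphi''(\la)|\le K\varphi'(\la),\qquad\la>0.
\end{equation}
Let $\cH$ be the completion of $\cD$ with respect to $\frf(1)$. Then the forms $\fra-\frf(\la)$ define an operator function $T$ in $\cH$ which satisfies {\rm(B1), (B2)} on $(0,\infty)$ and is diagonalisable in $\cD$. Moreover,
\begin{equation}\label{energy}
  \fra[x]\asymp\bigl\|Z^{1/2}x\bigr\|_\cK^2,\qquad x\in\cE,
\end{equation}
with constants that depend only on $p$ and $K$. In particular, if $\frf(1)$ is compact, then any union of orthonormal bases, with respect to $\fra$, of the eigenspaces of $T$ is a Riesz basis of $\cD$ with bounds that depend only on $p$ and $K$.
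\end{theorem}

The form domain cannot be replaced by a larger or a smaller space of the scale.

\begin{proposition}\label{pr:sharp}
For every $\vartheta\in[0,1]\setminus\{\frac12\}$ there is a function $T$ which satisfies the assumptions of Theorem~\ref{th:scale} with $\theta=\frac12$, where $A\gg0$ has compact resolvent, and whose eigenvectors are not uniformly minimal in $\cH_\vartheta$. So they do not form a Schauder basis of $\cH_\vartheta$, and $T$ is not diagonalisable in $\cH_\vartheta$.
\end{proposition}

Both theorems use the following consequence of Theorem~\ref{th:main}.

\begin{lemma}\label{le:dense}
Assume {\rm(B1), (B2)} and \eqref{div}. If $\|x\|_\cX\asymp\|\ell(Z)^{1/2}x\|_\cK$ on $\cE$ for some scale function $\ell$, then $T$ is diagonalisable in $\cX$.
\end{lemma}

\begin{proof}
Let $x\in\cH_1$. The sequence from Theorem~\ref{th:main}\,(v) converges to $x$ in $\cH$, and by Theorem~\ref{th:main}\,(iii) it is bounded in $\cX$. Hence it converges weakly in $\cX$, and so $\cE$ is dense in $\cX$. The required inner product is the extension of $\langle\ell(Z)\,\cdot,\cdot\rangle_\cK$.
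\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:scale}]
The function $\ell(\la)=K^{-2}(1+|\la|)^{2\theta}$ is a scale function both for $T$ and for $T_0(\la)=A-\la$. Since $\|V(\la)\|\le K^3\ell(\la)$, we have
\[
  \ell^2G[v]+G^{-1}[Tv]\asymp\ell^2\|v\|^2+\|T_0v\|^2 .
\]
So the semi-norms $q_\ell$ of $T$ and of $T_0$ are equivalent. By Theorem~\ref{th:main}\,(iii) and Remark~\ref{re:main}\,(ii), the latter is equivalent to $\|\ell(A)^{1/2}x\|$ on the spaces $\cL_{[-n,n]}(A)$, uniformly in $n$, and hence on $\cH_1$ by continuity. Theorem~\ref{th:main}\,(iii) for $T$ now gives the equivalence of norms. As $m\ge K^{-1}$, Lemma~\ref{le:dense} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:energy}]
By \eqref{growth}, $\varphi'(\mu)\ge(\mu/\la)^K\varphi'(\la)$ for $\mu<\la$. Integration shows that
\[
  p\,\varphi(\la)\le\la\varphi'(\la)\le(K+1)\varphi(\la),
\]
so $\varphi(\la)/\varphi(1)$ lies between $\la^p$ and $\la^{K+1}$. Hence $\varphi$, $\varphi'$ and $|\varphi''|$ are bounded by multiples of $\varphi(1)=\|x\|^2$, and $\varphi'$ is bounded below by a positive multiple, uniformly in $x$ and locally uniformly in $\la$. The forms $\frf(\la)$ are therefore represented by bounded operators $F(\la)\ge0$ in $\cH$ which satisfy (B2), and $\|F(\la)\|\to0$ as $\la\to0$. The form $\fra$ is closed in $\cH$ and defines an operator $A\gg0$ with $\cH_{1/2}=\cD$. A scale function is $\ell(\la)=\la/K$.

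Let $x\in\cE$. Letting $\alpha\to0$ in \eqref{root} we get $\fra[x]=\int_0^\infty G[y]\rd\la$. Thus \eqref{hardy} gives $\|Z^{1/2}x\|_\cK^2\le324K\fra[x]$.

For the converse set $g(\la)=(A+F(\la))^{-1}Ax$. The function $\langle g(\la),Ax\rangle$ has derivative $-G[g]$ and takes values in $[0,\fra[x]]$. Hence $\int_0^\infty G[g]\rd\la\le\fra[x]$. If $v$ is admissible for $x$, then, since $0\le F\le\la G/p$,
\begin{align*}
  \fra[x]&=\int\langle v,(A+F)g\rangle\rd\la=\int\langle Tv+2Fv,g\rangle\rd\la\\
  &\le\fra[x]^{1/2}\biggl[\Bigl(\int G^{-1}[Tv]\rd\la\Bigr)^{1/2}+\frac2p\Bigl(\int\la^2G[v]\rd\la\Bigr)^{1/2}\biggr].
\end{align*}
So $\fra[x]^{1/2}\le(1+2K/p)q_\ell(x)$, and \eqref{energy} follows from Theorem~\ref{th:main}\,(iii).

To prove density, choose $\alpha>0$ with $T(\alpha)\gg0$. Let $\widetilde T=T$ on $[\alpha,\infty)$ and $\widetilde T(\la)=T(\alpha)-(\la-\alpha)G(\alpha)$ for real $\la<\alpha$. Neither function has spectrum below $\alpha$, so they have the same $\cE$, $\cK$ and $Z$. The function $\widetilde T$ has the scale function $\max\{\la,\alpha\}/K$, and it satisfies \eqref{div} on $\RR$ because $m(\la)\ge p\la^{p-1}$ for $\la\ge1$. Now Lemma~\ref{le:dense} applies.

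If $\frf(1)$ is compact, then $A$ has compact resolvent, and $\cE$ is spanned by eigenvectors by Theorem~\ref{th:main}\,(ii). For $x_j$ in distinct eigenspaces, \eqref{energy} yields $\fra[\sum x_j]\asymp\sum\fra[x_j]$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:sharp}]
Let $(e_k)_{k\ge1}$ be an orthonormal basis of $\cH$ and let $Ae_k=4^ke_k$. Write $x=\sum\xi_kd_k$ with $d_k=2^{-k}e_k$. Then the form of $A$ is $\fra[x]=\sum|\xi_k|^2$, and $\|x\|^2=\sum4^{-k}|\xi_k|^2$. Set $r=2^{2\vartheta-1}\ne1$, $c_1=0$ and $c_j=1-4^{-j}$ for integers $j\ne1$. For $n\ge1$ and a real $\tau$ define
\[
  \frt_n[x]=\sum_{k\ge1}c_{k-n}|\xi_k|^2+\tau|\xi_n+r\xi_{n+1}|^2 .
\]
The form $\fra-\frt_n$ is represented by a bounded operator $F_n$. The form $\frt_n-\frt_{n+1}$ is the sum of the terms $3\cdot4^{n-k}|\xi_k|^2$ with $k\notin\{n,n+1,n+2\}$ and of
\[
  3|\xi_n|^2+\tfrac{15}{16}|\xi_{n+2}|^2+\tau\bigl(|\xi_n+r\xi_{n+1}|^2-|\xi_{n+1}+r\xi_{n+2}|^2\bigr).
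\]
Here $|\xi_{n+1}|^2$ has the coefficient $\tau(r^2-1)$, and the mixed terms are $O(\tau)$. So this form in three variables is positive definite if $|\tau|$ is small and $\tau(r^2-1)>0$. With such a $\tau$ there is an $\eta>0$ such that $3\eta4^n\le F_{n+1}-F_n\le C4^n$ for all $n$.

Let $\omega$ be smooth and non-decreasing on $[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. Set $F(\la)=F_1+\eta(\la-4)$ for $\la\le4$ and
\[
  F(\la)=F_n+\eta(\la-4^n)+\omega\Bigl(\frac{\la-4^n}{3\cdot4^n}\Bigr)\bigl(F_{n+1}-F_n-3\eta4^n\bigr),\qquad4^n\le\la\le4^{n+1}.
\]
Then $\eta\le F'\le C$ and $\|F''(\la)\|\le C/(1+|\la|)$. Hence $T=A-F$ satisfies the assumptions of Theorem~\ref{th:scale} with $\theta=\frac12$.

The form of $T(4^n)$ is $\frt_n$. So its kernel is spanned by $u_n=g_n-g_{n+1}$, where $g_k=r^{-k}d_k$. The $g_k$ are orthonormal for the norm $\|A^\vartheta\cdot\|$. Therefore $\|A^\vartheta u_n\|^2=2$, whereas
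\[
  \Bigl\|A^\vartheta\sum_{k=1}^{2n-1}\Bigl(1-\frac{|k-n|}{n}\Bigr)u_k\Bigr\|^2=\frac2n .
\]
Thus the distance in $\cH_\vartheta$ from $u_n$ to the span of the other $u_k$ tends to $0$.
\end{proof}

\begin{example}
Let $A$ be any self-adjoint Schr\"odinger or Dirac operator on an open set $\Omega\subset\RR^d$, and consider
\[
  Au+V(x,\la)u=\la u .
\]
Suppose that the real function $V$ is measurable in $x$ and twice continuously differentiable in $\la$, that $V$, $\partial_\la V$ and $\partial_\la^2V$ are bounded, and that $\sup\partial_\la V<1$. By Theorem~\ref{th:scale} with $\theta=0$, the problem is diagonalisable in $L^2$. If $A$ has compact resolvent, the eigenfunctions form a Riesz basis of $L^2$. By \eqref{riemann}, the squared $\cK$-norm of an eigenfunction is $\int(1-\partial_\la V)|u|^2$, which is the modified norm used in \cite{FLM}.
\end{example}

\begin{example}
On a bounded Lipschitz domain $\Omega\subset\RR^d$ consider
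\[
  -\nabla^2u+u=f(x,\la)u\ \text{ in }\Omega,\qquad\partial_\nu u=g(x,\la)u\ \text{ on }\partial\Omega .
\]
Let $f$ and $g$ be measurable in $x$, with $f(\cdot,1)$ and $g(\cdot,1)$ bounded. Suppose that every $f(x,\cdot)$, and every $g(x,\cdot)$ that is not identically zero, is twice continuously differentiable and satisfies \eqref{growth}. By Theorem~\ref{th:energy}, the eigenfunctions belonging to the positive eigenvalues form a Riesz basis of $H^1(\Omega)$. No separation of the eigenvalues is needed.

Theorem~\ref{th:energy} also applies to the polynomials $\fra-\sum_{k=1}^n\la^k\frb_k$, which are of the type considered in \cite{Tu}, with arbitrary $\fra$-bounded forms $\frb_k\ge0$ without common kernel. Here $p=1$ and $K=n$, so the constants depend only on the degree.
\end{example}

\section{The Virozub--Matsaev condition and a decomposition}\label{sec:VM}

In this section we also admit functions that need not be monotone, whose operator domains may vary and whose derivatives may be unbounded.

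\medskip\noindent
\textbf{Assumptions (C1), (C2).} Let $\Delta\subset\RR$ be an open interval.
\begin{itemize}
\item[\textbf{(C1)}] The operators $T(\la)$, $\la\in\Delta$, are self-adjoint and bounded from below, and their forms $\frt(\la)$ have a common domain $\cD$. The function $\frt$ is twice continuously differentiable in the norm of bounded forms on $\cD$.
\item[\textbf{(C2)}] For every $\la\in\Delta$ there are $\eps,\delta>0$ such that $|\frt(\la)[x]|\le\eps\|x\|^2$ implies $\frt'(\la)[x]\le-\delta\|x\|^2$.
\end{itemize}
Here $\cD$ carries any of the form norms, which are equivalent by the closed graph theorem. Self-adjoint holomorphic families of type (B) satisfy (C1), and (C2) follows from the condition (VM$^-$) of \cite{LS}.

\begin{proposition}\label{pr:VM}
Assume {\rm(C1), (C2)}. There is a smooth function $\phi>0$ such that the bounded operators $\widehat T(\la)$ which represent $\phi(\la)\frt(\la)$ in the Hilbert space $\cD$ satisfy {\rm(B1), (B2)} with $A=0$. The functions $T$ and $\widehat T$ have the same spectrum, essential spectrum and eigenvectors.
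\end{proposition}

Thus Theorem~\ref{th:main} provides a self-adjoint root for $T$ on the whole of $\Delta$. We define the spectral subspaces $\cE(I)\subset\cD$ of $T$ to be those of $\widehat T$. They do not depend on $\phi$, because the equation $\widehat Tu=0$ does not.

The next theorem was proved in \cite[Theorem~7.3]{LMM06} for bounded analytic functions. In \cite[Theorem~4.1]{LS} it was proved for semi-bounded functions with finitely many eigenvalues in $[\alpha,\beta]$, under weaker regularity assumptions than ours.

\begin{theorem}\label{th:decomp}
Let $T$ satisfy either {\rm(B1), (B2)} or {\rm(C1), (C2)}, and let $\alpha,\beta\in\rho(T)$ with $\alpha<\beta$. Then
\begin{equation}\label{decomp}
  \cH=\cL_{(-\infty,0)}\bigl(T(\alpha)\bigr)\dotplus\cE([\alpha,\beta])\dotplus\cL_{(0,\infty)}\bigl(T(\beta)\bigr).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{pr:VM}]
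We use the convexity argument from Finsler's lemma. Fix $\la$ and use the norm $\|x\|_\cD^2=\frt(\la)[x]+c\|x\|^2$ with a large $c>0$. By the Toeplitz--Hausdorff theorem the closure $W$ of
\[
  \bigl\{\bigl(\frt(\la)[x],\frt'(\la)[x]\bigr):\|x\|_\cD=1\bigr\}
\]
is a compact convex subset of $\RR^2$. If $\|x_n\|_\cD=1$ and $\frt(\la)[x_n]\to0$, then $\|x_n\|^2\to1/c$, and (C2) gives $\limsup\frt'(\la)[x_n]\le-\delta/c$. So $W$ does not meet the ray $\{0\}\times[0,\infty)$. By separation there are $a\in\RR$ and $b\ge0$ with $a\xi+b\eta<0$ for all $(\xi,\eta)\in W$. As $W$ is compact, we may take $b>0$.

Hence $\frt'(\la)+\kappa\frt(\la)\ll0$ on $\cD$ for some $\kappa\in\RR$. This inequality persists near $\la$, and the set of such $\kappa$ is convex. A partition of unity therefore yields a smooth function $\kappa$ with $\frt'+\kappa\frt\ll0$ at every point of $\Delta$. Take $\phi=\exp\int\kappa$.

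For the last assertion fix $\la$ again. With respect to the norm $\|(|T(\la)|+1)^{1/2}x\|$, the form $\frt(\la)$ is represented by $T(\la)(|T(\la)|+1)^{-1}$ in $\cD$, which is unitarily equivalent to the same function of $T(\la)$ in $\cH$. A change of the inner product in $\cD$ only multiplies the representing operator on the left by an invertible operator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:decomp}]
First assume (B1), (B2), and let $B_-\ge G(\alpha)$ and $B_+\ge G(\beta)$ be bounded operators. Choose a Lipschitz function $\psi\le1$ on $[0,\infty)$ with $\psi(0)=1$, $\psi=0$ on $[1,\infty)$ and $\int\psi=0$. Extend $T|_{[\alpha,\beta]}$ to a function $\widetilde T$ on $\RR$ by
\[
  -\widetilde T'(\la)=B_+-\psi\Bigl(\frac{\la-\beta}{\eps}\Bigr)\bigl(B_+-G(\beta)\bigr)\ge G(\beta),\qquad\la\ge\beta,
\]
and in the same way, with $B_-$, for $\la\le\alpha$. On $[\beta+\eps,\infty)$ the function $\widetilde T$ coincides with the linear function $T(\beta)-(\la-\beta)B_+$. For small $\eps$ neither of the two has spectrum in $[\beta,\beta+\eps]$. The analogous statements hold at $\alpha$.

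There are two cases in which Theorem~\ref{th:scale} shows that $\widetilde T$ is diagonalisable in $\cH$. If $B_\pm=cI$, it applies to $c^{-1}\widetilde T$ with $\theta=0$. If $A=0$, it applies with $\theta=\frac12$ for all $B_\pm$. In both cases $\cH$ is the direct sum of the ranges of the spectral projections of $\widetilde T$ for $(-\infty,\alpha)$, $[\alpha,\beta]$ and $(\beta,\infty)$. The second range is $\cE([\alpha,\beta])$. The third is the closed span of the spectral subspaces for the intervals $[\beta+\eps,b]$, which are those of the linear function. The first is described likewise. By Remark~\ref{re:main}\,(ii) we obtain
\begin{equation}\label{decompB}
  \cH=\cL_{(-\infty,0)}\bigl(B_-^{-1}T(\alpha)\bigr)\dotplus\cE([\alpha,\beta])\dotplus\cL_{(0,\infty)}\bigl(B_+^{-1}T(\beta)\bigr),
\end{equation}
where the two operators are self-adjoint with respect to $\langle B_-\cdot,\cdot\rangle$ and $\langle B_+\cdot,\cdot\rangle$, respectively. For $B_\pm=cI$ this is \eqref{decomp}.

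Now assume (C1), (C2). We apply \eqref{decompB} to $\widehat T$ in $\cD$, where $B_-$ and $B_+$ represent large multiples of the forms of $|T(\alpha)|$ and $|T(\beta)|$. These are uniformly positive on $\cD$ because $\alpha,\beta\in\rho(T)$. Then $B_+^{-1}\widehat T(\beta)$ is a positive multiple of $\sgn T(\beta)|_\cD$, and similarly at $\alpha$. The negative spectral subspaces of $T(\alpha)$ and $T(\beta)$ lie in $\cD$, since these operators are bounded from below. Hence
\[
  \cD=\cL_{(-\infty,0)}\bigl(T(\alpha)\bigr)\dotplus\cE([\alpha,\beta])\dotplus\bigl(\cL_{(0,\infty)}(T(\beta))\cap\cD\bigr).
\]
The sum in \eqref{decomp} is therefore direct, and it equals $\cD+\cL_{(0,\infty)}(T(\beta))=\cH$.
\end{proof}

\end{document}
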